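# Groupoidal $n$-quasi-categories model spaces: a short proof via the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brittes proved that groupoidal and truncated $n$-quasi-categories are the fibrant objects of localisations of Ara's model structure. He also proved that the inclusion $\Delta\to\Theta_n$ identifies the groupoidal ones with spaces, and the groupoidal $(n+k)$-truncated ones with homotopy $(n+k)$-types. We give a short direct proof for all $n\ge1$ and $k\ge0$. The inverse equivalence is restriction along the diagonal $\Delta\to\Theta_n$. The proof uses neither Rezk's $\Theta_n$-spaces, nor test categories, nor a new cylinder object.

## 1. Introduction

Fix $n\ge1$ and $k\ge0$. Let $\mathcal Q$ be Ara's model structure on the presheaf category $\widehat\Theta_n$; its fibrant objects are the *$n$-quasi-categories* [A]. Let $\mathcal K$ be the Kan–Quillen model structure on simplicial sets. Let $\mathcal K_m$ be its left Bousfield localisation at $\partial\Delta^{m+2}\to\Delta^{m+2}$, whose fibrant objects are the homotopy $m$-types.

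Let $T$ be the set of projections of globes $D_{j+1}\to D_j$, for $0\le j<n$. Let $\beta$ be the boundary inclusion of the iterated suspension $\sigma^{n-1}[k+3]\in\Theta_n$. Put
$$\mathcal G=L_T\mathcal Q,\qquad \mathcal Q_k=L_\beta\mathcal Q,\qquad \mathcal G_k=L_\beta\mathcal G .$$
All definitions are recalled in §2.

**Theorem** (Brittes [Br2, Theorems 4.12, 5.6, 6.10, 6.17]).

- **(a)** The fibrant objects of $\mathcal G$, $\mathcal Q_k$ and $\mathcal G_k$ are the $n$-quasi-categories that are, respectively, groupoidal, $(n+k)$-truncated, and both.
- **(b)** The inclusion $i:\Delta\to\Theta_n$ induces a Quillen equivalence $i_!:\mathcal K\rightleftarrows\mathcal G:i^*$.
- **(c)** It also induces a Quillen equivalence $i_!:\mathcal K_{n+k}\rightleftarrows\mathcal G_k:i^*$.

Brittes also compares $\mathcal G$ and $\mathcal Q_k$ with Rezk's models. We recover that comparison in §5.

### Previous work

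The case $n=1$ is due to Joyal and to Campbell–Lanari [CL]. For $n=2$ (with $k=0$), see Campbell [Ca] and Brittes [Br1]. Rezk proved the analogue for $\Theta_n$-spaces [R, Proposition 11.27].

The only proof of the general theorem that I know of is that of [Br2]. It runs as follows.

- For (a), it constructs a new cylinder on $\widehat\Theta_n$ and decomposes it combinatorially. Cisinski's theory then gives a recognition principle for left Quillen functors out of $\mathcal Q$, which is applied to suspension.
- For (b), it applies two-out-of-three to a square of Quillen functors. The other three sides come from Ara's comparison with $\Theta_n$-spaces, from Rezk's theorem, and from a self-equivalence of $\mathcal K$ due to Joyal.
- For (c), it identifies certain boundaries with spheres by a double induction.

Separately, cellular sets are known to model spaces for weak equivalences defined by geometric realisation or by categories of elements. This is due to Berger [Be1] and, through the theory of test categories [Ci], to Cisinski–Maltsiniotis [CM]. We do not use these results.

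### What is new

The new contribution is the proof, which rests on two observations.

1. Restriction $d^*$ along the diagonal $d:\Delta\to\Theta_n$ is a retraction of $i_!$, and it commutes with suspension up to isomorphism. One Reedy factorisation shows that $i_!d^*\simeq\mathrm{id}$, which gives (b). Since $d^*\beta$ is visibly a map from an $(n+k+1)$-sphere to a contractible space, (c) follows.
2. Once unwound, the definitions of "groupoidal" and "truncated" concern only certain simplicial sets of cells. So (a) needs only Quillen functors out of Joyal's model structure. The cylinder and the recognition principle for $\mathcal Q$ become unnecessary.

Parts (b) and (c) use only the definition of $\mathcal Q$, the Reedy structure of $\Theta_n$ and textbook homotopy theory. Part (a) also uses standard facts about ordinary quasi-categories.

The tools themselves are known. The functor $d$ is the diagonal of Berger's functor $\Delta\times\dots\times\Delta\to\Theta_n$ [Be2], which Ara and Maltsiniotis used to compare nerves [AM]. Lemma 2 is a form of the method of acyclic models. It is the Dwyer–Kan uniqueness argument for cosimplicial resolutions (see [Ho, Chapter 5]) with $\Theta_n$ in place of $\Delta$. Lemma 3 follows Campbell's treatment of suspension for $n=2$ [Ca].

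## 2. Definitions and standard facts

**The category $\Theta_n$.** The category $\Theta_0$ is terminal, with object $[0]$. An object of $\Theta_n$ is a list $[q](\theta_1,\dots,\theta_q)$ with $q\ge0$ and $\theta_s\in\Theta_{n-1}$. A morphism
$$[m](a_1,\dots,a_m)\to[q](\theta_1,\dots,\theta_q)$$
consists of a monotone map $\varphi:[m]\to[q]$ and *components* $a_r\to\theta_s$ for $\varphi(r-1)<s\le\varphi(r)$. We identify objects with the presheaves they represent.

The projection $\pi:[q](\theta_1,\dots,\theta_q)\mapsto[q]$ is left adjoint to $i:[m]\mapsto[m]([0],\dots,[0])$. So $\pi^*\Delta^m=i[m]$, and therefore
$$i_!=\pi^* .$$

The boundary $\partial\theta$ is the union of the images of the non-identity monomorphisms of $\Theta_n$ into $\theta$. We use the following fact ([Be1], [BR], [A, §§1 and 5]).

> **(R)** $\Theta_n$ is a Reedy category whose degree-raising maps are the monomorphisms. The inclusions $\partial\theta\to\theta$ generate the monomorphisms of $\widehat\Theta_n$ under pushouts, transfinite composites and retracts.

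**Suspension.** Put $\sigma\theta=[1](\theta)$. For $Y\in\widehat\Theta_{n-1}$, define $\Sigma Y\in\widehat\Theta_n$ as follows. An element of $\Sigma Y$ over $[q](\theta_1,\dots,\theta_q)$ is either a constant map $[q]\to[1]$, or a monotone map $t:[q]\to[1]$ with a jump $t(s-1)<t(s)$ together with an element of $Y(\theta_s)$.

Then $\Sigma\theta=\sigma\theta$, and $\Sigma$ preserves monomorphisms and connected colimits. As a functor to bipointed presheaves it has a right adjoint $(X,x,y)\mapsto\operatorname{Hom}_X(x,y)$.

The proper faces of $\sigma\theta$ are its two vertices and the suspensions of the proper faces of $\theta$. Hence $\Sigma\partial\theta=\partial\sigma\theta$. The globes are $D_j=\sigma^j[0]$, and $\partial D_j=\Sigma^j\varnothing$.

For $0\le j<n$, define
$$F_j:\ \widehat\Delta\xrightarrow{\ \pi^*\ }\widehat\Theta_{n-j}\xrightarrow{\ \Sigma^j\ }\widehat\Theta_n .$$
Then $F_j\varnothing=\partial D_j$, and
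$$T=\{F_j(\Delta^1\to\Delta^0):0\le j<n\},\qquad \beta=F_{n-1}(\partial\Delta^{k+3}\to\Delta^{k+3}).\tag{1}$$

**Ara's model structure** [A, §§2 and 5]. Each $\theta$ is canonically the colimit in $\Theta_n$ of a zigzag of globes
$$D_{a_1}\leftarrow D_{b_1}\to D_{a_2}\leftarrow\cdots\to D_{a_r}$$
along iterated target and source inclusions. Its *spine* $I[\theta]\subset\theta$ is the colimit of the same zigzag in $\widehat\Theta_n$.

A *trivial fibration* is a map with the right lifting property against all monomorphisms. A *localizer* is a class of maps that satisfies two-out-of-three, contains the trivial fibrations, and whose monomorphisms are closed under pushouts and transfinite composites.

Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$. The cofibrations of $\mathcal Q$ are the monomorphisms. Its weak equivalences form the smallest localizer containing
$$I[\theta]\to\theta\quad(\theta\in\Theta_n),\qquad F_j(J\to\Delta^0)\quad(0\le j<n).\tag{2}$$
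Ara writes the second family as nerves of suspended categories. This gives the same maps, since the nerve commutes with suspension by the formula for $\Sigma$. He omits the map with $j=0$, which is a trivial fibration.

**Groupoidal and truncated objects.** Let $X\in\widehat\Theta_n$.

- $X$ is *groupoidal* if $i^*X$ is a Kan complex and, when $n>1$, every $\operatorname{Hom}_X(x,y)$ is groupoidal.
- For $n=1$, $X$ is *$(1+k)$-truncated* if it is a quasi-category whose hom-spaces are $k$-types. For $n>1$, $X$ is *$(n+k)$-truncated* if every $\operatorname{Hom}_X(x,y)$ is $(n-1+k)$-truncated.

For $n$-quasi-categories these are the conditions of [Br2, Definitions 4.7 and 5.4].

**Localisation.** Let $\mathcal M$ and $\mathcal N$ be combinatorial model categories in which every object is cofibrant, and let $U$ be a set of maps of $\mathcal M$. The localisation $L_U\mathcal M$ exists [Ba, Theorem 4.7]. Its fibrant objects are the fibrant $X$ that are *$U$-local*, meaning that the homotopy mapping space functor $\operatorname{Map}(-,X)$ sends $U$ to weak equivalences. Replacing the maps in $U$ by weakly equivalent arrows does not change $L_U\mathcal M$.

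Let $F:\mathcal M\rightleftarrows\mathcal N:G$ be a Quillen adjunction. Then $F$ preserves all weak equivalences, and the following hold [Hi, 3.3.18, 3.3.20, 3.1.12].

- **(L1)** If $F$ sends $U$ to weak equivalences, then $F:L_U\mathcal M\to\mathcal N$ is left Quillen.
- **(L2)** If $F$ is a Quillen equivalence, so is $F:L_U\mathcal M\to L_{FU}\mathcal N$.
- **(L3)** A fibrant $Y\in\mathcal N$ is $FU$-local if and only if $GY$ is $U$-local.

**Gluing.** Call an object of a model category *contractible* if its map to the terminal object is a weak equivalence.

> **(G)** If $A$, $B$, $C$ are contractible and $C\to B$ is a cofibration, then any pushout $A\sqcup_CB$ is contractible.

Indeed, $C\to B$ is a trivial cofibration, hence so is $A\to A\sqcup_CB$.

## 3. Proof of (b) and (c)

Define $d=d_n:\Delta\to\Theta_n$ recursively. The functor $d_0$ is the unique one, and
$$d_n[m]=[m](d_{n-1}[m],\dots,d_{n-1}[m]).$$
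The morphism $d_n\varphi$ has underlying map $\varphi$, and all its components are $d_{n-1}\varphi$. The restriction functor $d^*:\widehat\Theta_n\to\widehat\Delta$ preserves limits, colimits and monomorphisms, as does $\pi^*$.

Write
$$SK=(\Delta^1\times K)\sqcup_{\partial\Delta^1\times K}\partial\Delta^1$$
for the unreduced suspension of a simplicial set $K$. The functor $S$ preserves weak homotopy equivalences.

**Lemma 1.**

1. $d^*\pi^*=\mathrm{id}$ and $d^*\Sigma\cong Sd^*$. Hence $d^*F_j\cong S^j$.
2. For every $\theta\in\Theta_n$, the simplicial set $d^*\theta$ is contractible in $\mathcal K$.

*Proof.* (1) The first identity holds because $\pi d=\mathrm{id}$. An $m$-simplex of $d^*\Sigma Y$ is a monotone map $t:[m]\to[1]$ together with, if $t$ is not constant, an element of $Y(d_{n-1}[m])=(d^*Y)_m$. This also describes the $m$-simplices of $Sd^*Y$, with the same simplicial operators.

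(2) We use induction on $n$, the case $n=0$ being trivial. For $\theta=[q](\theta_1,\dots,\theta_q)$, the simplicial set $d^*\theta$ is the diagonal of the bisimplicial set
$$B_{m,l}=\Theta_n\big([m](d_{n-1}[l],\dots,d_{n-1}[l]),\ \theta\big)=\coprod_{\varphi:[m]\to[q]}\ \prod_{\varphi(0)<s\le\varphi(m)}(d^*\theta_s)_l .$$
Recording $\varphi$ defines a bisimplicial map $B_{m,l}\to(\Delta^q)_m$. For fixed $m$, it maps a disjoint union of contractible simplicial sets to its discrete set of summands, so it is a weak equivalence. A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals [GJ, §IV.1]. Thus $d^*\theta\to\Delta^q$ is a weak equivalence. ∎

**Lemma 2.** Let $\mathcal M$ be a model category. Let $P,P':\widehat\Theta_n\to\mathcal M$ preserve colimits, send monomorphisms to cofibrations, and send representables to contractible objects. Then there are a functor $H$ and natural weak equivalences $P\to H\leftarrow P'$.

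*Proof.* Identify colimit-preserving functors $\widehat\Theta_n\to\mathcal M$ with diagrams $\Theta_n\to\mathcal M$, and give these the Reedy model structure [Ho, Theorem 5.2.5]. By uniqueness of Reedy factorisations, the latching object of the Yoneda diagram at $\theta$ is $\partial\theta$. So the latching object of any diagram $H$ at $\theta$ is $H(\partial\theta)$. In particular, $P$ and $P'$ are Reedy cofibrant.

Factor the map from $P\sqcup P'$ to the terminal diagram as a Reedy cofibration $P\sqcup P'\to H$ followed by an objectwise weak equivalence. Then $P\to H$ is a Reedy cofibration. It is trivial because every $P\theta$ and every $H\theta$ is contractible. This means that
$$PY\sqcup_{PX}HX\longrightarrow HY$$
is a trivial cofibration whenever $X\to Y$ is a boundary inclusion.

The maps $X\to Y$ with this property are closed under pushouts, transfinite composites and retracts. By (R) they include every map $\varnothing\to Y$. So $PY\to HY$ is a weak equivalence for all $Y$. The same argument applies to $P'$. ∎

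**Proof of (b).**

*Step 1: $\pi^*:\mathcal K\to\mathcal G$ is left Quillen.* Globes are contractible in $\mathcal G$ by the definition of $T$. So spines are contractible by (G), and all representables are contractible by (2).

Let $K$ be a union of $r$ codimension-one faces of $\Delta^m$, with $1\le r\le m$. We show by induction on $r$ that $\pi^*K$ is contractible. For $r=1$ it is representable. For $r>1$, the last face meets the union of the others in a union of $r-1$ codimension-one faces of $\Delta^{m-1}$, so (G) applies.

Taking $r=m$, we see that $\pi^*$ sends each horn inclusion to a monomorphism between contractible objects. Such a map is a trivial cofibration. As $\pi^*$ also preserves monomorphisms, it is left Quillen.

*Step 2: $d^*:\mathcal G\to\mathcal K$ is left Quillen.* The functor $d^*$ has a right adjoint and preserves monomorphisms. Let $W$ be the class of maps that it sends to weak homotopy equivalences. This class satisfies two-out-of-three, and its monomorphisms are closed under pushouts and transfinite composites.

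By lifting, a trivial fibration $f:X\to Y$ has a section $s$ and a homotopy $X\times\pi^*\Delta^1\to X$ from $\mathrm{id}$ to $sf$. Since $d^*(X\times\pi^*\Delta^1)=d^*X\times\Delta^1$, the map $d^*f$ is a homotopy equivalence. So $W$ is a localizer.

By Lemma 1(2) and (G), both $d^*\theta$ and $d^*I[\theta]$ are contractible. So $W$ contains the spine inclusions. By Lemma 1(1), it contains $F_ju$ for every weak homotopy equivalence $u$. Hence $W$ contains all the maps (2), and $d^*$ is left Quillen on $\mathcal Q$. It also contains $T$, so (L1) applies.

*Step 3.* The functors $\mathrm{id}$ and $\pi^*d^*$ from $\widehat\Theta_n$ to $\mathcal G$ preserve colimits and monomorphisms. They send representables to contractible objects, by Step 1 and Lemma 1(2). Lemma 2 gives natural weak equivalences in $\mathcal G$
$$X\longrightarrow HX\longleftarrow\pi^*d^*X.\tag{3}$$
Moreover $d^*\pi^*=\mathrm{id}$. So the left Quillen functors $i_!=\pi^*$ and $d^*$ induce mutually inverse equivalences of homotopy categories. Both are therefore Quillen equivalences. ∎

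**Proof of (c).** By (b) and (L2),
$$\pi^*:L_{d^*\beta}\mathcal K\longrightarrow L_{\pi^*d^*\beta}\mathcal G$$
is a Quillen equivalence. By (3), its target is $L_\beta\mathcal G=\mathcal G_k$. By (1) and Lemma 1(1),
$$d^*\beta\cong\big(S^{n-1}\partial\Delta^{k+3}\to S^{n-1}\Delta^{k+3}\big).$$
The codomain is contractible, and the domain is a sphere of dimension $(k+2)+(n-1)=n+k+1$. So $d^*\beta$ and $\partial\Delta^{n+k+2}\to\Delta^{n+k+2}$ are both weakly equivalent to the map from an $(n+k+1)$-sphere to a point. Thus $L_{d^*\beta}\mathcal K=\mathcal K_{n+k}$. ∎

## 4. Proof of (a)

Regard $F_j$ as a colimit-preserving functor $\widehat\Delta\to\partial D_j/\widehat\Theta_n$. Its right adjoint sends $b:\partial D_j\to X$ to the simplicial set $X_b$ whose $m$-simplices are the maps $F_j\Delta^m\to X$ extending $b$.

For $j=0$ we have $X_b=i^*X$. For $j>0$, the map $b$ amounts to two vertices $x,y$ and a map $b':\partial D_{j-1}\to\operatorname{Hom}_X(x,y)$, and then $X_b=\operatorname{Hom}_X(x,y)_{b'}$. So the recursive definitions unwind as follows.

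> **(U)** $X$ is groupoidal if and only if $X_b$ is a Kan complex for all $0\le j<n$ and all $b:\partial D_j\to X$. It is $(n+k)$-truncated if and only if $X_b$ is a $(1+k)$-truncated quasi-category for all $b:\partial D_{n-1}\to X$.

Let $\mathcal J$ be Joyal's model structure on simplicial sets. We use four standard facts.

- **(Q1)** Consider a class of monomorphisms of simplicial sets that is closed under pushouts, transfinite composites and retracts, and that contains a monomorphism $v$ whenever it contains $u$ and $vu$. If it contains the spine inclusions, it contains the inner horn inclusions [JT, Lemma 3.5].
- **(Q2)** A map between quasi-categories is a fibration of $\mathcal J$ if and only if it has the right lifting property against the inner horn inclusions and $\{0\}\to J$ [Jo].
- **(Q3)** An adjunction of model categories is Quillen if the left adjoint preserves cofibrations and the right adjoint sends fibrations between fibrant objects to fibrations [JT, Proposition 7.15].
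- **(Q4)** In $\mathcal J$, a quasi-category is local for $\Delta^1\to\Delta^0$ if and only if it is a Kan complex. It is local for $\partial\Delta^{k+3}\to\Delta^{k+3}$ if and only if it is $(1+k)$-truncated [CL, Propositions 3.30 and 3.23].

**Lemma 3.** Let $X$ be an $n$-quasi-category and $0\le j<n$. For every $b:\partial D_j\to X$, the simplicial set $X_b$ is a quasi-category. For a map $u:K\to L$ of simplicial sets, $X$ is $F_ju$-local in $\mathcal Q$ if and only if every such $X_b$ is $u$-local in $\mathcal J$.

*Proof.* Write $C=\partial D_j$. The functor $F_j$ sends the spine inclusion of $\Delta^m$ to the spine inclusion of $\sigma^ji[m]$. Apply (Q1) to the monomorphisms that $F_j$ sends to weak equivalences. It follows that $F_j$ sends inner horn inclusions to trivial cofibrations. It does the same for $\{0\}\to J$, by (2) and two-out-of-three.

By adjunction and (Q2), the right adjoint sends fibrant objects to quasi-categories, and fibrations between fibrant objects to fibrations. So $F_j:\mathcal J\to C/\mathcal Q$ is left Quillen by (Q3). By (L3), $X_b$ is $u$-local if and only if $(X,b)$ is $F_ju$-local in $C/\mathcal Q$.

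It remains to recall why mapping spaces under $C$ are fibres of mapping spaces in $\mathcal Q$. Let $E^m$ be the presheaf sending $\theta$ to the set of all functions from the vertices of $\theta$ to $\{0,\dots,m\}$. A map $A\to E^m$ is just a function on the vertices of $A$, so $E^m\to *$ is a trivial fibration. The latching objects of $E^\bullet$ are the subobjects of non-surjective functions. Hence $A\times E^\bullet$ is a cosimplicial resolution of $A$, and
$$\operatorname{Map}(A,X)=\widehat\Theta_n(A\times E^\bullet,X).\tag{4}$$

For a monomorphism $C\to A$, the map $C\times E^\bullet\to A\times E^\bullet$ is a Reedy cofibration. So $\operatorname{Map}(A,X)\to\operatorname{Map}(C,X)$ is a Kan fibration. Its fibre over a vertex $b:C\to X$ consists of the maps under $C$ from
$$(A\times E^\bullet)\sqcup_{C\times E^\bullet}C$$
to $(X,b)$. This pushout is Reedy cofibrant under $C$, and by left properness it is a cosimplicial resolution of $A$ in $C/\mathcal Q$. The fibre is therefore the mapping space from $A$ to $(X,b)$ in $C/\mathcal Q$.

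Now $\operatorname{Map}(F_jL,X)\to\operatorname{Map}(F_jK,X)$ is a map of Kan fibrations over $\operatorname{Map}(C,X)$. It is a weak equivalence if and only if it is one on the fibre over every vertex $b$. This holds if and only if every $(X,b)$ is $F_ju$-local in $C/\mathcal Q$. ∎

**Proof of (a).** Apply Lemma 3 to the maps in (1), and use (Q4) and (U). An $n$-quasi-category is $T$-local if and only if it is groupoidal. It is $\beta$-local if and only if it is $(n+k)$-truncated. This identifies the fibrant objects of $\mathcal G$ and $\mathcal Q_k$.

Formula (4) also computes mapping spaces in $\mathcal G$ when $X$ is fibrant there. So the fibrant objects of $\mathcal G_k$ are those satisfying both conditions. ∎

This completes the proof of the Theorem.

## 5. Two consequences

The first consequence describes the weak equivalences of $\mathcal G$ explicitly.

**Corollary 4.** For a map $f:X\to Y$ in $\widehat\Theta_n$, the following are equivalent:

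1. $f$ is a weak equivalence of $\mathcal G$;
2. $d^*f$ is a weak homotopy equivalence;
3. the map $N(\Theta_n/X)\to N(\Theta_n/Y)$ between nerves of categories of elements is a weak homotopy equivalence.

*Proof.* The first two conditions are equivalent because $d^*$ preserves weak equivalences and induces an equivalence of homotopy categories. The formula
$$N(\Theta_n/X)_m=\coprod_{\theta_0\to\dots\to\theta_m}X(\theta_m)$$
shows that $N(\Theta_n/-)$ preserves colimits and monomorphisms. Each $\Theta_n/\theta$ has a terminal object, so its nerve is contractible. Lemma 2 therefore connects $d^*$ and $N(\Theta_n/-)$ by natural weak equivalences. ∎

Thus $\mathcal G$ is the test model structure of [Ci, CM]. The equivalence of conditions 2 and 3 also follows from [AM].

The second consequence is the remaining assertion of [Br2, Theorems 4.12 and 5.6]. It is deduced from (a) essentially as in that paper.

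Let $\mathcal R$ be Rezk's model structure for $\Theta_n$-spaces on simplicial presheaves. Ara proved that there are Quillen equivalences
$$p^*:\mathcal Q\rightleftarrows\mathcal R:i_0^*,\qquad t_!:\mathcal R\rightleftarrows\mathcal Q:t^!$$
[A, Theorem 8.4 and Corollary 8.8]. Here $p^*$ regards a presheaf as a discrete simplicial presheaf, $i_0^*$ takes vertices, and $(t^!X)(\theta)$ is given by (4) with $A=\theta$. In particular $i_0^*t^!\cong\mathrm{id}$, and so $t_!p^*\cong\mathrm{id}$.

**Corollary 5.** Both adjunctions are Quillen equivalences between $\mathcal G$ and Rezk's groupoidal model structure, and between $\mathcal Q_k$ and Rezk's model structure for $(n+k,n)$-$\Theta$-spaces.

*Proof.* By (L2), both are Quillen equivalences between $L_U\mathcal Q$ and $L_{p^*U}\mathcal R$ for any set $U$. It remains to recognise Rezk's two localisations.

The groupoidal one is the localisation of $\mathcal R$ at the maps $p^*F_j(\Delta^1\to J)$ for $0\le j<n$ [R, §11.25]. The maps $p^*F_j(J\to\Delta^0)$ are already weak equivalences, so this localisation is $L_{p^*T}\mathcal R$.

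Now let $Z$ be fibrant in $\mathcal R$. Rezk's mapping object $M_Z(x,y)$ sends $\theta$ to the fibre of $Z(\sigma\theta)\to Z([0])^2$ over $(x,y)$, so
$$i_0^*M_Z(x,y)=\operatorname{Hom}_{i_0^*Z}(x,y).\tag{5}$$
It is a fibrant $\Theta_{n-1}$-space [R, Proposition 8.3]. Moreover, $Z$ is an $(n+k,n)$-$\Theta$-space if and only if every $M_Z(x,y)$ is an $(n-1+k,n-1)$-$\Theta$-space [R, Proposition 11.20]. For $n=1$, this holds if and only if $i_0^*Z$ is $(1+k)$-truncated [CL, Proposition 5.8].

By induction using (5), $Z$ is an $(n+k,n)$-$\Theta$-space if and only if $i_0^*Z$ is $(n+k)$-truncated. By (a) and (L3), this holds if and only if $Z$ is $p^*\beta$-local. So Rezk's truncated model structure is $L_{p^*\beta}\mathcal R$. ∎

Taking $Z=t^!X$ in (5) also shows that, for $n\ge2$, the hom-objects of an $n$-quasi-category $X$ are $(n-1)$-quasi-categories. The wording of the definitions in [Br2] refers to this fact, but §§3–4 do not use it.
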